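\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\less{\lambda_{\mathrm{ess}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\title[Proper minimal surfaces with discrete spectrum]{Proper minimal surfaces with discrete spectrum and the Gaussian threshold for volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a properly immersed minimal disc in $\R^3$, and a properly embedded complex disc in $\C^3$, whose Laplacians have purely discrete spectrum. We also find the exact volume growth at which this becomes possible. If $V(R)$ is the volume of a proper minimal $n$-submanifold in the Euclidean ball of radius $R$, then the bottom of its essential spectrum is at most $\frac n2\liminf R^{-2}\log V(R)$, while our discs exist with $R^{-2}\log V(R)$ tending to infinity arbitrarily slowly. The factor $n/2$ is optimal for every even $n$. The main tools are a divergence identity for radial vector fields and a lacunary series of spinors.
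\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $X:M^n\to\R^N$ be a minimal immersion of a connected manifold without boundary, and suppose that the induced metric is complete. The Laplacian $-\Delta$ is then essentially self-adjoint. We write $\lambda_0(M)$ for the bottom of its spectrum and $\less(M)$ for the bottom of its essential spectrum. The spectrum is called \emph{discrete} if $\less(M)=\infty$. In that case $L^2(M)$ has an orthonormal basis of eigenfunctions, with eigenvalues
\[
\lambda_0<\lambda_1\le\lambda_2\le\cdots\nearrow\infty .
\]

After Nadirashvili \cite{Nad96} found complete minimal surfaces inside a ball, Yau \cite{Yau00} asked whether such surfaces have discrete spectrum. Bessa, Jorge and Montenegro \cite{BJM10} proved that those which are proper in the ball do, and Bessa, Jorge and Mari \cite{BJM15} treated bounded immersions with small limit set. These results rely on the surface being confined.

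For immersions that are proper in $\R^N$, the known results point the other way. In this case
\[
V(R):=\Vol\{x\in M:|X(x)|\le R\}
\]
is finite for every $R$. The theorem of Brooks \cite{Bro81} gives $\less(M)=0$ when $V$ grows subexponentially. Lima, Mari, Montenegro and Vieira \cite{LMMV16} proved that the spectrum is all of $[0,\infty)$ when the density $R^{-n}V(R)$ grows subpolynomially along a sequence. This leaves the counterpart of Yau's question for proper immersions: \emph{can a properly immersed minimal submanifold of Euclidean space have discrete spectrum, or even $\lambda_0>0$?} To the best of our knowledge this has remained open. We answer it, and we determine the volume growth that such a submanifold needs. Let $\D$ denote the open unit disc.

\begin{thm}\label{thm1}
Let $\omega:(0,\infty)\to(0,\infty)$ be any function with $\omega(R)\to\infty$ as $R\to\infty$.
\begin{enumerate}
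\item There is a proper conformal minimal immersion $\D\to\R^3$ whose spectrum is discrete and which satisfies
\[
V(R)\le e^{\omega(R)R^2}\quad\text{for all large }R.
\]
\item There is a proper conformal minimal immersion $\D\to\R^3$ with $\lambda_0>0$ and $V(R)\le e^{CR^2}$ for some $C$ and all large $R$.
\end{enumerate}
Both statements also hold for proper holomorphic embeddings $\D\to\C^3$.
\end{thm}

Neither growth rate can be lowered, as the next result shows. Put
\[
\gamma(M):=\liminf_{R\to\infty}\frac{\log V(R)}{R^2}\in[0,\infty].
\]

\begin{thm}\label{thm2}
Every proper minimal immersion $X:M^n\to\R^N$ satisfies
\begin{equation}\label{eq-main}
\less(M)\le\frac n2\,\gamma(M).
\end{equation}
If $n$ is even, the factor $n/2$ cannot be replaced by a smaller constant independent of $N$, even for properly embedded complex submanifolds.
\end{thm}

\begin{rem}
In the bound of Brooks the critical growth is $e^{cR}$. For minimal submanifolds it is therefore $e^{cR^2}$. For instance, $\less(M)=0$ whenever $V(R)\le e^{CR^{\alpha}}$ with $\alpha<2$.
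\end{rem}

\begin{rem}
The first proper minimal immersion of $\D$ into $\R^3$ is due to Morales \cite{Mor03}. Far more general existence theorems are proved in \cite{AL12,ADFL15}. Those results prescribe the conformal type, whereas the spectrum depends on the size of the conformal factor. What we add is a construction in which the conformal factor is $o\big((1-|z|)^{-1}\big)$ and the immersion is still proper.
\end{rem}

\begin{rem}
Our surfaces in $\R^3$ are not embedded. We do not know whether a properly embedded minimal surface in $\R^3$ can have $\lambda_0>0$, nor whether $n/2$ is optimal for odd $n$ or in a fixed codimension.
\end{rem}

Taking products gives examples of higher dimension.

\begin{corr}\label{corr1}
For every $n\ge2$ there is a properly immersed minimal hypersurface of $\R^{n+1}$ with $\lambda_0>0$. For every even $n$ there is a properly embedded area-minimizing $n$-submanifold of $\R^{3n}$ with discrete spectrum.
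\end{corr}

The proof of \eqref{eq-main} uses exponential test functions, as in \cite{Bro81}. The gain comes from integrating the divergence of a radial vector field, which expresses the energy of any radial function exactly in terms of $V$. For Theorem \ref{thm1} we push the boundary of a disc outwards by infinitely many steps of length $a_k$, each almost orthogonal to the position vector. The squared distance from the origin then grows like $\sum a_k^2$, while the spectrum is controlled by the size of $a_k$. Orthogonal steps go back to \cite{Nad96}, and their realization by high-frequency spinors is the Riemann--Hilbert method of Alarc\'on and Forstneri\v c \cite{AF15}; see also \cite{ADFL15}. We carry out this method with frequencies in a fixed geometric progression, which is what gives the sharp growth.

In Section \ref{sec2} we collect some standard facts and isolate the estimates that a disc has to satisfy. Section \ref{sec3} contains the divergence identity and the resulting eigenvalue bound. The discs are constructed in Section \ref{sec4}, and the main results are proved in Section \ref{sec5}.

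\section{Preliminaries}\label{sec2}

A proper immersion induces a complete metric. On a complete noncompact manifold the decomposition principle \cite{DL79} gives
\begin{equation}\label{eq-P}
\less(M)=\sup_{K}\lambda_0(M\setminus K),\qquad
\lambda_0(M\setminus K)=\inf_u\frac{\int_M|\nabla u|^2}{\int_Mu^2},
\end{equation}
where $K$ ranges over compact sets and $u$ over nonzero Lipschitz functions with compact support in $M\setminus K$. We also use Hardy's inequality
\begin{equation}\label{eq-H}
\int_\D\frac{u^2}{(1-|z|)^2}\le4\int_\D|\nabla u|^2
\end{equation}
for compactly supported Lipschitz $u$. It holds because $w=(1-|z|)^{1/2}$ satisfies $-\Delta w\ge \frac14(1-|z|)^{-2}w$.

Call a sequence $(a_k)_{k\ge1}$ \emph{admissible} if
\[
a_1=1,\qquad \tfrac12a_k\le a_{k+1}\le a_k,\qquad\sum_k a_k^2=\infty .
\]
For such a sequence put
\[
R_k=\Big(1+\sum_{j\le k}a_j^2\Big)^{1/2}\quad(k\ge0),\qquad b_k=\frac{a_k}{R_{k-1}}\quad(k\ge1).
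\]
Since $R_k^2\le2R_{k-1}^2$, we have
\begin{equation}\label{eq-b}
b_1=1,\qquad \tfrac13b_k\le b_{k+1}\le b_k .
\end{equation}
Given an even integer $Q\ge100$, we divide $\D$ into the sets
\[
\mathcal A_k=\{z\in\D:\ Q^{-k-1}<1-|z|\le Q^{-k}\},\qquad k\ge0.
\]
Note that $a_{k+1}Q^k\ge1$. A conformal immersion $X:\D\to\R^N$ with induced metric $\rho^2|dz|^2$ is called \emph{adapted} to $(a_k)$ if there are $Q$ and $C_0$ such that, for all $k\ge0$,
\begin{equation}\label{eq-ad}
\rho(z)\le\frac{C_0\,a_{k+1}}{1-|z|},\qquad |X(z)|\ge\frac{R_k}2-C_0\qquad(z\in\mathcal A_k).
\end{equation}

\begin{lem}\label{lem-ad}
An adapted immersion is proper and has $\lambda_0>0$. If $a_k\to0$, its spectrum is discrete. Moreover there is $C$ such that for every large $R$ some $k\ge1$ satisfies
\begin{equation}\label{eq-k}
ka_k^2\le CR^2,\qquad \log V(R)\le Ck .
\end{equation}
\end{lem}

\begin{proof}
Properness follows from $R_k\to\infty$. The Dirichlet integral is conformally invariant. Hence, if $u$ is supported in $\bigcup_{j\ge k}\mathcal A_j$, then \eqref{eq-H} and \eqref{eq-ad} give
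\[
\int_\D u^2\rho^2\le4C_0^2a_{k+1}^2\int_\D|\nabla u|^2 .
\]
The case $k=0$ shows that $\lambda_0>0$. If $a_k\to0$, then \eqref{eq-P} shows that $\less=\infty$.

For large $R$ let $k\ge1$ be the least integer with $R_k/2-C_0>R$. Then $ka_k^2\le R_k^2\le R_{k-1}^2+1\le CR^2$. The set $\{|X|\le R\}$ lies in $\{1-|z|>Q^{-k}\}$, whose area is at most $CQ^k$ by \eqref{eq-ad}.
\end{proof}

Next we recall the spinor form of the Weierstrass representation. Define a symmetric bilinear map $\beta:\C^2\times\C^2\to\C^3$ and the Hopf map $\nu:S^3\to S^2$ by
\begin{align*}
\beta(v,w)&=\big(v_1w_1-v_2w_2,\ i(v_1w_1+v_2w_2),\ v_1w_2+v_2w_1\big),\\
\nu(\xi)&=\big(2\RE(\xi_2\bar\xi_1),\ 2\IM(\xi_2\bar\xi_1),\ |\xi_2|^2-|\xi_1|^2\big).
\end{align*}
We have $|\beta(v,w)|\le\sqrt2\,|v||w|$. The real and imaginary parts of $\beta(v,v)$ are orthogonal, and both have length $|v|^2$. So for holomorphic $G:\D\to\C^2$ the map
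\begin{equation}\label{eq-W}
X_G(z)=(0,0,1)+\RE\int_0^z\beta(G,G)\,dz
\end{equation}
is harmonic and pulls the Euclidean metric back to $|G|^4|dz|^2$. If $G$ has no zeros, $X_G$ is a conformal minimal immersion with $\rho=|G|^2$. Below, a dot denotes the complex bilinear extension of the inner product of $\R^3$.

\begin{lem}\label{lem-spin}
Fix $\xi\in S^3$, and write $v^\perp$ for the component of $v\in\C^2$ that is Hermitian orthogonal to $\xi$.
\begin{enumerate}
\item For $\eta\in S^3$ we have $|\nu(\eta)-\nu(\xi)|=2|\eta^\perp|$.
\item For $v,w\in\C^2$ we have $|\nu(\xi)\cdot\beta(v,w)|\le\sqrt2\,(|v||w^\perp|+|v^\perp||w|)$.
\item A smooth closed curve $\R/2\pi\Z\to S^2$ of speed at most $L$ lifts under $\nu$ to a smooth closed curve of speed at most $(L+1)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from $\nu(\xi)\cdot\nu(\eta)=2|\langle\xi,\eta\rangle|^2-1$.

(2) Direct computation gives $\nu(\xi)\cdot\beta(\xi,\xi)=0$. The unit vector $\xi'=(-\bar\xi_2,\bar\xi_1)$ is orthogonal to $\xi$ and satisfies $\nu(\xi')=-\nu(\xi)$, so also $\nu(\xi)\cdot\beta(\xi',\xi')=0$. Now expand $v$ and $w$ in the basis $\xi,\xi'$.

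(3) A horizontal lift $\tilde\xi:\R\to S^3$ has half the speed of the curve, and $\tilde\xi(\theta+2\pi)=e^{i\alpha}\tilde\xi(\theta)$ for some $|\alpha|\le\pi$. Take $e^{-i\alpha\theta/2\pi}\tilde\xi(\theta)$.
\end{proof}

\section{A divergence identity and its consequences}\label{sec3}

Throughout this section $X:M^n\to\R^N$ is a proper minimal immersion. We set
\[
s=|X|^2,\qquad W(t)=\Vol\{s\le t\}=V(\sqrt t).
\]
Minimality gives $\Delta s=2n$, and the monotonicity formula gives $W(t)\to\infty$ as $t\to\infty$.

\begin{lem}\label{lem-id}
Let $\psi:[0,\infty)\to\R$ be continuous, piecewise $C^1$ and compactly supported, and let $u=\psi(s)$. Then
\begin{equation}\label{eq-id}
\int_M|\nabla u|^2=2n\int_0^\infty\psi'^2\,W\,dt,\qquad
\int_Mu^2=-2\int_0^\infty\psi\psi'\,W\,dt .
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi(t)=\int_t^\infty\psi'^2$. The vector field $\Psi(s)\nabla s$ is Lipschitz, and it has compact support because $X$ is proper. Almost everywhere
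\[
\Div\big(\Psi(s)\nabla s\big)=2n\Psi(s)-|\nabla u|^2 .
\]
Integrating over $M$ and applying Fubini's theorem gives the first formula. The second follows from $u^2=-2\int_s^\infty\psi\psi'\,dt$ and Fubini's theorem.
\end{proof}

\begin{prop}\label{prop-up}
If $a>\gamma(M)$, then $\lambda_0(M\setminus K)\le na/2$ for every compact $K\subset M$.
\end{prop}

\begin{proof}
Suppose that $\Lambda:=\lambda_0(M\setminus K)>na/2$. Fix $L>0$ so large that
\begin{equation}\label{eq-L}
\Lambda(1-e^{-aL/2})>na/2 .
\end{equation}
Choose $t_0$ with $K\subset\{s<t_0\}$ and put $W_0=W(t_0+1)$. For $\tau>t_0+1$ and $T>\tau+L$, let
\[
\psi(t)=e^{-a(t-\tau)/2}-e^{-a(T-\tau)/2}\qquad(\tau\le t\le T).
\]
Extend $\psi$ continuously, so that it is constant on $[t_0+1,\tau]$, linear on $[t_0,t_0+1]$, and zero outside $[t_0,T]$. Write
\[
I=\int_\tau^Te^{-a(t-\tau)}W\,dt,\qquad I'=\int_{T-L}^Te^{-a(t-\tau)}W\,dt .
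\]
On $[\tau,T]$ we have
\[
\psi'^2=\frac{a^2}4e^{-a(t-\tau)},\qquad-2\psi\psi'=ae^{-a(t-\tau)}\big(1-e^{-a(T-t)/2}\big).
\]
By Lemma \ref{lem-id}, the function $u=\psi(s)$ therefore satisfies
\[
\int_M|\nabla u|^2\le2nW_0+\frac{na^2}2I,\qquad
\int_Mu^2\ge a(1-e^{-aL/2})(I-I')-W_0 .
\]
Since $\Lambda\int u^2\le\int|\nabla u|^2$, condition \eqref{eq-L} yields $I\le C(1+I')$, with $C$ independent of $\tau$ and $T$.

As $a>\gamma(M)$, there is a sequence $T\to\infty$ along which $e^{-aT}W(T)\to0$. For fixed $\tau$ we have, along this sequence,
\[
I'\le Le^{a(\tau+L)}e^{-aT}W(T)\to0,\qquad\liminf I\ge W(\tau)/a .
\]
Hence $W(\tau)\le aC$ for all large $\tau$. This contradicts $W(\tau)\to\infty$.
\end{proof}

\section{Construction of the discs}\label{sec4}

We fix an admissible sequence $(a_k)$ and write $\T=\partial\D$. We begin with complex curves, where the steps can be made exactly orthogonal by a variant of the Rudin--Shapiro recursion \cite{Rud59}.

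\begin{prop}\label{prop-C}
Let $Q\ge100$ be an even integer and $\theta\in[0,1)$. Put $\delta=2/Q$ and $x_k=Q^{k+1+\theta}$. There is a holomorphic map $F_\theta:\D\to\C^2$ such that
\begin{equation}\label{eq-F1}
|F_\theta'(z)|\le(1+\delta)\sum_{k\ge1}a_kx_k|z|^{(1-\delta)x_k}
\end{equation}
and, for $z\in\mathcal A_k$,
\begin{equation}\label{eq-F2}
|F_\theta'(z)|\le\frac{C_Q\,a_{k+1}}{1-|z|},\qquad|F_\theta(z)|\ge R_k-C_Q ,
\end{equation}
where $C_Q$ depends only on $Q$. In particular $z\mapsto(F_0(z),z)$ is an adapted holomorphic embedding of $\D$ into $\C^3$.
\end{prop}

\begin{proof}
Let $m_0=0$ and $m_k=\lceil x_k\rceil$ for $k\ge1$. Then
\[
m_k\le(1+\delta)x_k,\qquad m_k-m_{k-1}-1\ge(1-\delta)x_k .
\]
For a polynomial $f$ write $f^*(z)=\overline{f(1/\bar z)}$. We define polynomial maps $P_k$ of degree at most $m_k$, starting from $P_0=(1,0)$. If $P_{k-1}=(f_1,f_2)$, set
\[
h_k=b_k\,z^{m_k}(-f_2^*,f_1^*),\qquad P_k=P_{k-1}+h_k .
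\]
On $\T$ the vector $h_k$ is Hermitian orthogonal to $P_{k-1}$ and has length $b_k|P_{k-1}|$. By induction, $|h_k|=a_k$ and $|P_k|=R_k$ on $\T$.

All exponents occurring in $h_k$ lie between $m_k-m_{k-1}$ and $m_k$. The maximum principle and Bernstein's inequality give
\[
|h_k(z)|\le a_k|z|^{(1-\delta)x_k},\qquad|h_k'(z)|\le a_km_k|z|^{(1-\delta)x_k}.
\]
So $F_\theta=\lim P_k$ exists in $\D$ and satisfies \eqref{eq-F1}.

Let $z=r\zeta\in\mathcal A_k$ with $\zeta\in\T$. For $j\le k$ we have $a_j\le2^{k+1-j}a_{k+1}$. For $j>k$ we have $a_j\le a_{k+1}$ and $r^{(1-\delta)x_j}\le\exp(-Q^{j-k}/2)$. Summing in \eqref{eq-F1} gives $|F_\theta'(z)|\le C_Qa_{k+1}Q^k$, and hence the first bound in \eqref{eq-F2}. The second follows from
\[
|F_\theta(z)-P_k(\zeta)|\le(1-r)\sum_{j\le k}a_jm_j+\sum_{j>k}e^{-Q^{j-k}/2}\le C_Q .
\]
Finally, $(F_0(z),z)$ is an injective proper immersion with $\rho\le|F_0'|+1$. Since $a_{k+1}Q^k\ge1$, it is adapted.
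\end{proof}

We turn to $\R^3$. From now on put
\[
m_k=Q^k,\qquad p_k=2m_k+1,\qquad A_k=\sqrt{a_kp_k}.
\]
For $j<k$ we have $A_j^2\le\frac32(2/Q)^{k-j}A_k^2$. Hence
\begin{equation}\label{eq-A}
\sum_{j<k}3^{k-j}A_j\le CQ^{-1/2}A_k .
\end{equation}
Here and in the next lemma, $C$ denotes absolute constants. In particular they do not depend on $Q$ or $k$.

\begin{lem}\label{lem-step}
If the even integer $Q$ is large enough, there are polynomial maps $g_k:\C\to\C^2$ and smooth maps $\xi_k:\T\to S^3$, $k\ge1$, with the following properties. Put $G_0=0$, $G_k=g_1+\dots+g_k$ and $X_k=X_{G_k}$. Then for all $\zeta\in\T$ and $t\ge0$:
\begin{enumerate}
\item[(i)] $\nu(\xi_k(\zeta))=X_{k-1}(\zeta)/|X_{k-1}(\zeta)|$;
\item[(ii)] $\big|g_k(e^{-t}\zeta)-A_k\zeta^{m_k}e^{-m_kt}\xi_k(\zeta)\big|\le Q^{-1/2}b_kA_ke^{-m_kt/4}$;
\item[(iii)] $|X_k(\zeta)-X_{k-1}(\zeta)|\le2a_k$ and $\frac12a_k^2\le|X_k(\zeta)|^2-|X_{k-1}(\zeta)|^2\le2a_k^2$.
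\end{enumerate}
\end{lem}

\begin{proof}
Assume that (i)--(iii) hold for all indices $j<k$. Since $X_0=(0,0,1)$, properties (ii) and (iii) imply
\begin{equation}\label{eq-ind}
|g_j(z)|\le2A_j|z|^{m_j/4}\ \text{ on }\overline\D,\qquad
\tfrac12R_j^2\le|X_j|^2\le2R_j^2\ \text{ on }\T .
\end{equation}
In particular, by \eqref{eq-A},
\begin{equation}\label{eq-G}
|G_{k-1}|\le CQ^{-1/2}A_k\quad\text{on }\overline\D .
\end{equation}

\emph{Step 1: the choice of $\xi_k$.} The curve $\theta\mapsto X_{k-1}(e^{i\theta})$ has speed $|G_{k-1}|^2\le Ca_kp_k/Q$. By \eqref{eq-ind}, its radial projection to $S^2$ has speed at most $Cb_kp_k/Q$. By \eqref{eq-b} we have $b_kp_k/Q\ge2(Q/3)^{k-1}\ge2$. So Lemma \ref{lem-spin}(3) provides a map $\xi_k$ that satisfies (i) and has speed at most
\[
L=Cb_km_k/Q .
\]

\emph{Step 2: the choice of $g_k$.} Let $d=m_k/2$. Jackson's kernel is a nonnegative trigonometric polynomial of degree at most $d$, with integral $1$ and first absolute moment at most $C/d$; see \cite[Chapter 7]{DL93}. Convolving $\xi_k$ with it, we obtain a Laurent polynomial $P(z)=\sum_{|l|\le d}c_lz^l$, $c_l\in\C^2$, such that
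\[
|P-\xi_k|\le CL/d,\qquad|zP'(z)|\le L\qquad\text{on }\T .
\]
The maximum principle for the polynomial $z^{d+1}P'(z)$ gives $|zP'(z)|\le L|z|^{-d}$ for $0<|z|\le1$. Therefore
\[
e^{-m_kt}\,|P(e^{-t}\zeta)-\xi_k(\zeta)|\le e^{-m_kt}\Big(\frac{CL}d+Lte^{dt}\Big)\le\frac{Cb_k}{Q}\,e^{-m_kt/4}.
\]
The polynomial $g_k=A_kz^{m_k}P$ thus satisfies (ii) when $Q$ is large. The first bound in \eqref{eq-ind} now holds for $j=k$ as well.

\emph{Step 3: the length of the step.} Fix $\zeta\in\T$, and write $\xi=\xi_k(\zeta)$ and $Y=X_k(\zeta)-X_{k-1}(\zeta)$. Integrating along the radius,
\begin{equation}\label{eq-Y}
Y=\RE\int_0^\infty\beta\big(g_k,\,g_k+2G_{k-1}\big)(e^{-t}\zeta)\;\zeta e^{-t}\,dt .
\end{equation}
By (ii) and \eqref{eq-G}, the integrand differs from $A_k^2\zeta^{p_k}e^{-p_kt}\beta(\xi,\xi)$ by at most $CQ^{-1/2}A_k^2e^{-m_kt/4}$. Since $A_k^2=a_kp_k$ and $\RE\big(\zeta^{p_k}\beta(\xi,\xi)\big)$ is a unit vector, we get
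\begin{equation}\label{eq-len}
\big||Y|-a_k\big|\le CQ^{-1/2}a_k .
\end{equation}

\emph{Step 4: the radial part of the step.} Let $\perp$ refer to $\xi$, as in Lemma \ref{lem-spin}. For $l<k$, property (iii) and \eqref{eq-ind} show that the unit vectors in the directions of $X_l(\zeta)$ and $X_{l-1}(\zeta)$ differ by at most $Cb_l$. By (i), Lemma \ref{lem-spin}(1) and \eqref{eq-b},
\[
|\xi_j(\zeta)^\perp|\le C\sum_{l=j}^{k-1}b_l\le C\,3^{k-j}b_k\qquad(j<k).
\]
Together with (ii), this gives $|g_j(e^{-t}\zeta)^\perp|\le C3^{k-j}b_kA_j$ for $j<k$. Summing with \eqref{eq-A}, and using (ii) for $g_k$, we find
\[
|G_{k-1}(e^{-t}\zeta)^\perp|\le CQ^{-1/2}b_kA_k,\qquad
|g_k(e^{-t}\zeta)^\perp|\le Q^{-1/2}b_kA_ke^{-m_kt/4}.
\]
Now apply Lemma \ref{lem-spin}(2) to the integrand of \eqref{eq-Y}. It follows that $|\nu(\xi)\cdot Y|\le CQ^{-1/2}b_ka_k$. By (i) and $|X_{k-1}(\zeta)|\le\sqrt2R_{k-1}$, this gives
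\begin{equation}\label{eq-rad}
|X_{k-1}(\zeta)\cdot Y|\le CQ^{-1/2}a_k^2 .
\end{equation}
Finally, $|X_k|^2-|X_{k-1}|^2=|Y|^2+2X_{k-1}\cdot Y$ at $\zeta$. So \eqref{eq-len} and \eqref{eq-rad} give (iii), once $Q$ exceeds an absolute constant.
\end{proof}

\begin{prop}\label{prop-R}
For every admissible sequence there is an adapted conformal minimal immersion $\D\to\R^3$.
\end{prop}

\begin{proof}
Fix $Q$ as in Lemma \ref{lem-step}. From here on, constants may depend on $Q$. By \eqref{eq-ind}, the series $G=\sum_jg_j$ converges locally uniformly in $\D$.

Let $z=r\zeta\in\mathcal A_k$ with $\zeta\in\T$. For $j>k+1$ we have
\[
A_j\le CQ^{(j-k-1)/2}A_{k+1},\qquad r^{m_j/4}\le\exp(-Q^{j-k-1}/4).
\]
With \eqref{eq-A} and \eqref{eq-ind} this shows that
\begin{equation}\label{eq-maj}
\sum_j|g_j(w)|\le CA_{k+1}\qquad\text{for }|w|\le r .
\end{equation}
Consequently
\begin{equation}\label{eq-G2}
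|G(z)|^2\le Ca_{k+1}Q^{k}\le\frac{Ca_{k+1}}{1-|z|}.
\end{equation}

Next we compare $X_G(z)$ with $X_k(\zeta)$. By \eqref{eq-G},
\[
|X_k(z)-X_k(\zeta)|\le(1-r)\max_{\overline\D}|G_k|^2\le C .
\]
Also $\beta(G,G)-\beta(G_k,G_k)=\beta(G-G_k,G+G_k)$. Using \eqref{eq-maj} for the second argument and \eqref{eq-ind} for the first,
\[
|X_G(z)-X_k(z)|\le CA_{k+1}\sum_{j>k}\frac{A_j}{m_j}\le\frac{CA_{k+1}^2}{m_{k+1}}\le C .
\]
Hence $|X_G(z)|\ge R_k/2-C$ on $\mathcal A_k$.

It remains to remove the zeros of $G$. The set $G(\D)$ has measure zero in $\C^2$, so $G+c$ has no zeros for some $c\in\C^2$ with $|c|\le1$. Then $X_{G+c}$ is a conformal minimal immersion. As $a_{k+1}Q^k\ge1$, the bound \eqref{eq-G2} persists for $G+c$. The difference
\[
X_{G+c}-X_G=\RE\int_0^z\big(2\beta(G,c)+\beta(c,c)\big)\,dz
\]
is bounded, because $|G(z)|\le C(1-|z|)^{-1/2}$. Thus $X_{G+c}$ satisfies \eqref{eq-ad}.
\end{proof}

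\section{Proofs of main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}]
Propositions \ref{prop-C} and \ref{prop-R} give adapted maps of both kinds for every admissible sequence. So we only have to choose the sequence in Lemma \ref{lem-ad}. For (2), take $a_k=1$ for all $k$.

For (1), we may replace $\omega(R)$ by $\max\{1,\inf_{R'\ge R}\omega(R')\}$, and so assume that $\omega\ge1$ is nondecreasing. Define
\[
\alpha_k=\max\big\{k^{-1/4},\ \omega(k^{1/5})^{-1/4}\big\},\qquad a_1=1,\qquad a_{k+1}=\max\{\alpha_{k+1},\tfrac12a_k\}.
\]
The sequence $(a_k)$ is admissible, tends to zero, and satisfies $a_k\ge\alpha_k$. Hence the spectrum is discrete.

Let $R$ be large and let $k$ be as in \eqref{eq-k}. Then $\sqrt k\le ka_k^2\le CR^2$, so $k^{1/5}\le R$. Therefore $a_k^{-2}\le\omega(R)^{1/2}$, and
\[
\log V(R)\le CR^2a_k^{-2}\le C\omega(R)^{1/2}R^2\le\omega(R)R^2 .\qedhere
\]
\end{proof}

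\begin{proof}[Proof of Theorem \ref{thm2}]
Inequality \eqref{eq-main} follows from Proposition \ref{prop-up} and \eqref{eq-P}.

For the optimality of the constant, take $a_k=1$ in Proposition \ref{prop-C}. For an integer $J\ge1$, let $\Sigma$ be the image of the proper holomorphic embedding
\[
\Phi(z)=\big(F_0(z),F_{1/J}(z),\dots,F_{(J-1)/J}(z),z\big)\in\C^{2J+1},
\]
and put $\kappa=J/\log Q$. Let $\varphi(y)=ye^{-y}$ and $H(x)=\sum_{j\in\Z}\varphi(Q^je^x)$. The function $H$ is continuous and has period $\log Q$. Moreover
\begin{equation}\label{eq-int}
\begin{aligned}
\int_0^{\log Q}H^2\,dx&=\sum_{j\in\Z}\int_0^\infty\varphi(y)\varphi(Q^jy)\frac{dy}y\\
&=\sum_{j\in\Z}\frac{Q^j}{(1+Q^j)^2}\le\frac14+\frac2{Q-1}.
\end{aligned}
\end{equation}
For $|z|=e^{-t}$, inequality \eqref{eq-F1} gives
\[
|F_\theta'(z)|\le\frac{1+\delta}{1-\delta}\cdot\frac1t\,H\big(\theta\log Q+\log((1-\delta)t)\big).
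\]
We square this and sum over $\theta=0,\frac1J,\dots,\frac{J-1}J$. The sum of the values of $H^2$ is $\kappa$ times a Riemann sum for \eqref{eq-int}, and these Riemann sums converge uniformly in $t$ as $J\to\infty$. Also $t\ge1-|z|$. Hence, given $\varepsilon>0$, we can choose first $Q$ and then $J$ so that
\[
|\Phi'(z)|^2\le\frac{(1+\varepsilon)\kappa}{4(1-|z|)^2}\qquad\text{on }\D .
\]
By \eqref{eq-H}, $\lambda_0(\Sigma)\ge1/((1+\varepsilon)\kappa)$.

On the other hand, \eqref{eq-F2} gives $|\Phi|\ge\sqrt J(\sqrt{k+1}-C_Q)$ on $\mathcal A_k$. Thus
\[
|\Phi(z)|^2\ge(1-o(1))\,\kappa\log\frac1{1-|z|}\qquad\text{as }|z|\to1 .
\]
It follows that $\int_\Sigma e^{-a|\Phi|^2}<\infty$ for every $a>1/\kappa$.

Now let $n=2m$, and let $M$ be the product of $m$ copies of $\Sigma$. The Gaussian $e^{-a|X|^2}$ is integrable on $M$ for the same values of $a$, so $\gamma(M)\le1/\kappa$. Finally
\[
\less(M)\ge\lambda_0(M)\ge m\lambda_0(\Sigma)\ge\frac{n}{2(1+\varepsilon)}\cdot\frac1\kappa .
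\]
As $\varepsilon$ is arbitrary, no factor smaller than $n/2$ is possible in \eqref{eq-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corr1}]
Let $S$ be a surface in $\R^3$ given by Theorem \ref{thm1}(2). Then $S\times\R^{n-2}$ is a properly immersed minimal hypersurface of $\R^{n+1}$, and its $\lambda_0$ equals $\lambda_0(S)>0$.

For $n=2m$, take the product of $m$ copies of a complex disc in $\C^3$ given by Theorem \ref{thm1}(1). Its spectrum consists of the sums of eigenvalues of the factors, so it is discrete. It is a properly embedded complex submanifold of $\C^{3m}=\R^{3n}$, and hence area-minimizing by Wirtinger's inequality.
\end{proof}

\end{document}
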